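\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\msp}{\mathfrak{sp}}
\newcommand{\mso}{\mathfrak{so}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}

\begin{document}

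\title{Schur positivity for twisted current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Weyl module for a twisted current algebra has a family of quotients obtained by degenerating irreducible modules of the underlying simple Lie algebra. We prove that, as modules over the degree zero subalgebra, these quotients increase as the highest weight becomes more symmetric under the diagram automorphism. This establishes the analogue of the Chari--Fourier--Sagaki conjecture in all twisted types, including $E_6^{(2)}$. The Lam--Postnikov--Pylyavskyy conjecture, recently proved by Speyer, is a special case.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\fg$ be a complex simple Lie algebra with Cartan subalgebra $\fh$, and let $\tau$ be a diagram automorphism of order $r>1$. The pair $(\fg,\tau)$ defines a twisted current algebra; in type $A_{2n}^{(2)}$ we take the hyperspecial one \cite{CIK}. Its degree zero part is a simple subalgebra $\fg_0\subset\fg$ with Cartan subalgebra $\fh_0=\fh^\tau$:
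\[
\begin{array}{c|ccccc}
 & A_{2n-1}^{(2)} & A_{2n}^{(2)} & D_{n+1}^{(2)} & E_6^{(2)} & D_4^{(3)}\\ \hline
\fg & \msl_{2n} & \msl_{2n+1} & \mso_{2n+2} & E_6 & D_4\\
\fg_0 & \msp_{2n} & \msp_{2n} & \mso_{2n+1} & F_4 & G_2
\end{array}
\]
For a dominant integral weight $\La$ of $\fg$ we write $V(\La)$ for the irreducible $\fg$-module and $\bar\La$ for the restriction of $\La$ to $\fh_0$.

The twisted Weyl module $W(\bar\La)$ can be studied by degenerating the untwisted Weyl module of highest weight $\La$ (see \cite{CFSe,FK,CIK} and the fusion-like construction of Feigin and Makedonskyi \cite{FM}). The same degeneration turns $V(\La)$ into a graded quotient of $W(\bar\La)$, isomorphic to $V(\La)$ as a $\fg_0$-module. So a single twisted Weyl module $W(\la)$ has one such quotient for each $\La$ with $\bar\La=\la$. Our goal is to compare these quotients.

\begin{definition}
We write $\La\trianglelefteq\La'$ if for every positive root $\al$ of $\fg$ the $r$-tuple $(\bra\La,\tau^k\al\ket)_{k=1}^r$ majorizes the $r$-tuple $(\bra\La',\tau^k\al\ket)_{k=1}^r$. For $r=2$ this means that
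\begin{equation}\label{order}
\bar\La=\bar\La'\quad\text{and}\quad |\bra\La',\al-\tau\al\ket|\le|\bra\La,\al-\tau\al\ket|\ \text{ for all roots }\al .
\end{equation}
\end{definition}

The definition also makes sense when $\fg$ is a sum of $r$ copies of a simple Lie algebra, permuted cyclically by $\tau$. The current algebra is then untwisted, $V(\La)$ is a tensor product, and $\trianglelefteq$ is the preorder of Chari, Fourier and Sagaki \cite{CFSa}. They conjectured that tensor products increase along it. For two factors in type $A$ this is the Schur positivity conjecture of Lam, Postnikov and Pylyavskyy \cite{LPP,DP}, proved by Speyer \cite{Sp}. A skew version is proved in \cite{LN}, and fusion products in types $A$ and $C$ are treated in \cite{DFA}. As far as we know, the two-factor conjecture is open in types $F_4$ and $E$, and its twisted counterpart has not been treated in the literature. We settle the twisted problem in all types.

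\medskip

\noindent{\bf Theorem A}. Let $\La$ be a dominant integral weight of $\fg$.
\begin{enumerate}
\item If $\La\trianglelefteq\La'$, then there is an embedding of $\fg_0$-modules $V(\La)\hookrightarrow V(\La')$.
\item Among the dominant weights with restriction $\bar\La$ there is a weight $\La^{\max}$ such that $V(\La^{\max})$ contains, as a $\fg_0$-module, each of the corresponding irreducible modules.
\end{enumerate}

\medskip

Speyer's theorem is the top component of the case $A_{2n-1}^{(2)}$ (Remark \ref{LPPrem}). The choice of the hyperspecial algebra in type $A_{2n}^{(2)}$ is necessary. Indeed, over $\mso_3\subset\msl_3$ the module $V(2\om_1)$ has a trivial summand and $V(\om_1+\om_2)$ does not.

For $\fg=\msl_N$ the proof rests on a formula for the branching multiplicities. Other rules for $\msl_{2n}\supset\msp_{2n}$ are known (see \cite{Su,ST} and the recent work \cite{Fe}). The point of our rule is that $\tau$ acts on it by changing signs of coordinates. It is stated in terms of a set $\cS$ of symmetric sequences of interlacing partitions, with explicit statistics $\wt$ and $\ve_i$ defined in Section \ref{patterns}.

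\medskip

\noindent{\bf Theorem B}. Let $\fg=\msl_N$. The multiplicity in $V(\La)$ of the irreducible $\fg_0$-module of highest weight $\nu$ is the number of $b\in\cS$ such that $\wt b=\bar\La-\nu$ and $\ve_i(b)\le\bra\La,\al_i\ket$ for $1\le i<N$.

\medskip

We prove Theorem B by extracting square roots of dual canonical basis elements in characteristic two. We then derive Theorem A for $\msl_N$ by Speyer's method: after half of the coordinates are fixed, the rest satisfy difference inequalities, and the Ahlswede--Daykin inequality applies. Type $E_6^{(2)}$ needs a different argument. There we realize the $F_4$-module $V(\La)$ as the generic fiber of a generalized Verma module for $E_7$ and compare composition factors.

Theorem A is an ungraded statement. We expect that it comes from a surjection between the corresponding graded quotients of $W(\bar\La)$, but we do not prove this.

Section \ref{patterns} contains the combinatorics of interlacing patterns. In Section \ref{typeA} we prove Theorem B and the first part of Theorem A for $\msl_N$. The other types and the second part of Theorem A are dealt with in Section \ref{other}.

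\section{Interlacing patterns}\label{patterns}

\subsection{Definitions and basic properties}
Fix $N\ge3$ and put $n=\lfloor N/2\rfloor$. Let $\al_i=\epsilon_i-\epsilon_{i+1}$, $1\le i<N$, be the simple roots of $\msl_N$. For partitions $m$ and $l$ we write $m\prec l$ if $l_1\ge m_1\ge l_2\ge m_2\ge\cdots$. We put $l_{\ge k}=\sum_{p\ge k}l_p$.

\begin{definition}
A \emph{pattern} $b$ is a collection of partitions $l^0,\dots,l^N$ and $m^1,\dots,m^N$ such that $l^0=l^N=\emptyset$ and $l^{j-1}\succ m^j\prec l^j$ for all $j$. Its degree is $\deg b=\sum_i|l^i|\al_i$.
\end{definition}

Note that $l^i$ has at most $i$ parts. When the $l^i$ are fixed, the entries $m^j_k$ vary independently in the intervals
\begin{equation}\label{interval}
\max(l^{j-1}_{k+1},l^j_{k+1})\le m^j_k\le\min(l^{j-1}_k,l^j_k).
\end{equation}
Let $\hat m^j_k$ be the reflection of $m^j_k$ in the midpoint of this interval. Then $l^{j-1}\succ\hat m^j\prec l^j$ and
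\[
m^j_{\ge k}+\hat m^j_{\ge k}=\min(l^{j-1}_k,l^j_k)+l^{j-1}_{\ge k+1}+l^j_{\ge k+1}.
\]
For $1\le i<N$ and $k\ge1$ we set
\begin{align*}
a^i_k&=l^i_{\ge k}+l^i_{\ge k+1}-m^i_{\ge k}-\hat m^{i+1}_{\ge k},\\
\hat a^i_k&=l^i_{\ge k}+l^i_{\ge k+1}-\hat m^i_{\ge k}-m^{i+1}_{\ge k}.
\end{align*}
Both numbers vanish if $l^i_k=0$. We have
\begin{gather}
\label{diff}
\begin{aligned}
a^i_k-a^i_{k+1}&=l^i_k+l^i_{k+1}-m^i_k-\hat m^{i+1}_k,\\
\hat a^i_k-\hat a^i_{k+1}&=l^i_k+l^i_{k+1}-\hat m^i_k-m^{i+1}_k,
\end{aligned}\\
\label{sum}
a^i_k+\hat a^i_k=2l^i_{\ge k}-\sum_{j=i\pm1}\bigl(\min(l^i_k,l^j_k)+l^j_{\ge k+1}\bigr).
\end{gather}
In particular, $a^i_k+\hat a^i_k$ does not depend on the partitions $m^j$.

\begin{definition}
Let $\iota$ be the involution which reads a pattern backwards, so that $l^i$ is replaced by $l^{N-i}$ and $m^j$ by $m^{N+1-j}$. We denote by $\cS$ the set of patterns $b$ such that $\iota b=b$ and, if $N=2n$, also $l^n_{2k-1}=l^n_{2k}$ for all $k$. For $b\in\cS$ we put
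\[
\wt b=\sum_{j=1}^n(|l^j|-|l^{j-1}|)\epsilon_j .
\]
This is one half of the restriction of $\deg b$ to $\fh_0$.
\end{definition}

\begin{lem}\label{count}
The sum of $x^{\deg b}$ over all patterns is $\prod_{1\le i<j\le N}(1-x_i/x_j)^{-1}$. Moreover,
\[
\sum_{b\in\cS}x^{\wt b}=\prod_{1\le i<j\le n}\frac1{(1-x_i/x_j)(1-x_ix_j)}\ \prod_{i=1}^n\frac1{(1-x_i)^{2(N-2n)}} .
\]
\end{lem}

\begin{proof}
Let $\Gamma_+(x)$ and $\Gamma_-(x)$ be the operators which add to a partition, respectively remove from it, an arbitrary horizontal strip, with weight $x$ for each box. By the skew Cauchy identity \cite[I.5]{M},
\[
\Gamma_-(y)\Gamma_+(x)=(1-xy)^{-1}\Gamma_+(x)\Gamma_-(y).
\]
The passage from $l^{j-1}$ to $l^j$ is counted by $\Gamma_+(x_j)\Gamma_-(x_j^{-1})$. Hence the initial segments of patterns which end with $l^p=\delta$ have generating function
\[
s_\delta(x_1,\dots,x_p)\prod_{i<j\le p}(1-x_i/x_j)^{-1}.
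\]
Taking $p=N$ and $\delta=\emptyset$ gives the first claim.

For the second claim take $p=n$ and use Littlewood's identities \cite[I.5]{M}. If $N=2n$, we sum $s_\delta$ over all $\delta$ with even columns and get $\prod_{i<j}(1-x_ix_j)^{-1}$. If $N=2n+1$, we sum $s_\delta$ over all pairs $m^{n+1}\prec\delta$. By the Pieri rule this gives
\[
\prod_i(1-x_i)^{-1}\sum_m s_m=\prod_i(1-x_i)^{-2}\prod_{i<j}(1-x_ix_j)^{-1}.\qedhere
\]
\end{proof}

\subsection{Patterns and the crystal $B(\infty)$}
We recall the model of Salisbury and Scrimshaw for the crystal $B(\infty)$ of $\msl_N$. A rigged configuration is a sequence of partitions $l^1,\dots,l^{N-1}$ with an integer, called the rigging, attached to each row. Rows of equal length are unordered, and rows of length zero have rigging zero. The corigging of a row of length $s$ in $l^i$ is the vacancy number
\[
\sum_p\bigl(\min(s,l^{i-1}_p)-2\min(s,l^i_p)+\min(s,l^{i+1}_p)\bigr)
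\]
minus the rigging. The operator $\tilde f_i$ adds a box to a longest row of $l^i$ among those of minimal rigging, lowers its rigging by one, and preserves the coriggings of all other rows.

\begin{thm}[\cite{SS1,SS2}]\label{SS}
The rigged configurations generated from the empty one by the operators $\tilde f_i$ form the crystal $B(\infty)$. The minimal rigging in $l^i$ is $-\ve_i$. The Kashiwara involution $*$ replaces all riggings by coriggings.
\end{thm}

\begin{prop}\label{crystal}
Attach the rigging $-a^i_k$ to the $k$-th row of $l^i$. This identifies the set of patterns with $B(\infty)$, and the following holds.
\begin{enumerate}
\item The involution $*$ interchanges $m^j$ and $\hat m^j$ for all $j$. One has $\ve_i(b)=\max_ka^i_k$ and $\ve^*_i(b)=\max_k\hat a^i_k$.
\item Let $\ve_i(b)>0$, and let $k$ be the largest index with $a^i_k=\ve_i(b)$. Then $\tilde e_i$ removes a box from the $k$-th row of $l^i$. It does not change $m^i$, $\hat m^{i+1}$, the partitions $l^j$ with $j\ne i$, or the numbers $\hat a^j_p$ with $(j,p)\ne(i,k)$.
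\item The involution $\iota$ is the composition of $*$ and the diagram automorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Since $l^{i\pm1}_{k-1}\ge l^i_k\ge l^{i\pm1}_{k+1}$, the right hand side of \eqref{sum} is minus the vacancy number of the $k$-th row of $l^i$. So this row has corigging $-\hat a^i_k$.

We define an operator $\tilde f_i$ on patterns. Let $k$ be the smallest index for which $a^i_k$ is maximal. Add a box to the $k$-th row of $l^i$, keeping $m^i$, $\hat m^{i+1}$, the other partitions $l^j$, and the partitions $m^j$ with $j\ne i,i+1$. If $k>1$, then $a^i_{k-1}<a^i_k$, so \eqref{diff} gives
\[
l^i_{k-1}+l^i_k<m^i_{k-1}+\hat m^{i+1}_{k-1}.
\]
Both terms on the right are at most $l^i_{k-1}$, hence both exceed $l^i_k$. Therefore the result is a pattern.

Under this operation $a^i_k$ grows by one. For $p<k$ both $a^i_p$ and the sum \eqref{sum} grow by two, and for $p>k$ neither changes. So $\hat a^i_p$ is preserved for $p\ne k$. The numbers $\hat a^j_p$ with $j\ne i$ involve only data which we have kept. Thus our map from patterns to rigged configurations commutes with all $\tilde f_i$, and its image contains $B(\infty)$. By Lemma \ref{count}, in each degree there are as many patterns as elements of $B(\infty)$. So the map is a bijection onto $B(\infty)$.

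Now (1) follows from Theorem \ref{SS}. After applying $\tilde f_i$, the index $k$ is the largest one for which $a^i_k$ is maximal, which gives (2). Finally, replacing $l^i$ by $l^{N-i}$ and $m^j$ by $\hat m^{N+1-j}$ intertwines $\tilde f_i$ with $\tilde f_{N-i}$. So this map is the diagram automorphism, and (3) follows.
\end{proof}

\subsection{Symmetric patterns}
If $\iota b=b$, then $a^{N-i}_k=\hat a^i_k$, and hence $\ve_i(b)=\ve^*_{N-i}(b)$.

\begin{lem}\label{key}
Let $b\in\cS$, $1\le i<N$ and $h=\ve_i(b)$. Then $\ve^*_{N-i}(\tilde e_i^hb)=h$. If $N=2n$, then the pattern $b'=(\tilde e^*_{N-i})^h\tilde e_i^hb$ satisfies $l^n_{2k-1}=l^n_{2k}$ for all $k$.
\end{lem}

\begin{proof}
For $i\ne N-i$ both claims follow from Proposition \ref{crystal}(2). So let $N=2n$ and $i=n$. We write $l$, $a$, $\hat a$ for the current values of $l^n$, $a^n$, $\hat a^n$. The partition $o=l^{n-1}=l^{n+1}$ does not change during the proof.

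In the pattern $b$ the interval \eqref{interval} for $m^n_{2k-1}$ is a single point, so
\begin{equation}\label{odd}
m^n_{2k-1}=\hat m^{n+1}_{2k-1}=l_{2k-1}.
\end{equation}
By \eqref{diff} and symmetry, $a_{2k-1}=a_{2k}=\hat a_{2k-1}$; we denote this initial value by $c_k$. In $b$ we also have $o_{2k}\le m^n_{2k-1}=l_{2k}$ and $\hat m^{n+1}=\hat m^n$. Therefore
\begin{equation}\label{even}
m^n_{2k}+\hat m^{n+1}_{2k}\ge o_{2k}+l_{2k+1}.
\end{equation}

We first apply $\tilde e_n$ successively $h$ times. As long as only even rows have been shortened, \eqref{odd} and \eqref{even} remain true, and
\[
a_{2k-1}-a_{2k}=l_{2k}-l_{2k-1}\le0.
\]
So the next box is again removed from an even row. Let $2k_1,\dots,2k_h$ be the rows used. The sequence $(a_{2k})_k$ starts at $(c_k)_k$ and evolves by the following rule: $k_s$ is the last position of its maximum, the entry in this position drops by one, and all earlier entries drop by two.

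A box is removed from row $2k$ only if $a_{2k}>a_{2k+1}$. By \eqref{diff} and \eqref{even} this forces $l_{2k}>o_{2k}$. Hence $l_{2k}\ge o_{2k}$ still holds in $\tilde e_n^hb$. In this pattern the entries \eqref{odd} lie at the upper end of their interval, and the lower end is $l_{2k}$. So $\hat m^n_{2k-1}=m^{n+1}_{2k-1}=l_{2k}$, and
\begin{equation}\label{second}
\hat a_{2k-1}-\hat a_{2k}=l_{2k-1}-l_{2k}\ge0.
\end{equation}
The odd rows have not been touched, so $\hat a_{2k-1}=c_k$ by Proposition \ref{crystal}(2). Thus $\ve_n^*(\tilde e_n^hb)=\max_kc_k=h$.

Now we apply $\tilde e_n^*$ successively $h$ times. This operator preserves $\hat m^n$ and $m^{n+1}$, so \eqref{second} remains true as long as it shortens only odd rows. We claim that the $s$-th step shortens row $2k_s-1$. Assume this for the earlier steps. Then $(\hat a_{2k-1})_k$ has so far evolved by the rule above, so $k_s$ is the last position of its maximum. Row $2k_s-1$ is still strictly longer than row $2k_s$. By \eqref{second}, $2k_s-1$ is the last position of the maximum of $\hat a$, which proves the claim. After $h$ steps the rows $2k-1$ and $2k$ have lost the same number of boxes for every $k$.
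\end{proof}

\section{Branching to the symplectic subalgebra}\label{typeA}

In this section $\fg=\msl_N$. We represent weights by vectors $\La=(\La_1,\dots,\La_N)\in\bZ^N$ and put $d_i=\La_i-\La_{i+1}$.

\subsection{The dual canonical basis}
Let $U\subset GL_N$ be the group of upper unitriangular matrices, with simple root subgroups $x_i(t)$. We define operators on $\bZ[U]$ by
\[
F(x_i(t)g)=\sum_kt^k(\partial_i^{(k)}F)(g),\qquad F(gx_i(t))=\sum_kt^k(\partial_i^{*(k)}F)(g).
\]
The starred operators commute with the unstarred ones. Let $J$ be the antidiagonal matrix with antidiagonal entries $1$, and put $\iota(g)=Jg^TJ$. This is an anti-involution, and $\iota(x_i(t))=x_{N-i}(t)$.

Let $F_b$, $b\in B(\infty)$, be the dual canonical basis of $\bZ[U]$. We use two of its standard properties (see \cite[Chapter 14]{Lu}, \cite{Ka}). First,
\begin{equation}\label{perfect}
\partial_i^{(k)}F_b=0\ \text{ for }k>\ve_i(b),\qquad \partial_i^{(k)}F_b=F_{\tilde e_i^kb}\ \text{ for }k=\ve_i(b),
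\end{equation}
and the same holds with stars. Second, the basis is stable under $*$ and under the diagram automorphism. By Proposition \ref{crystal}(3) this gives $F_b(\iota(g))=F_{\iota b}(g)$.

\begin{lem}\label{top}
Let $b$, $i$, $h$ be as in Lemma \ref{key}, and let $b'=(\tilde e^*_{N-i})^h\tilde e_i^hb$. Then $\partial_{N-i}^{*(h)}\partial_i^{(h)}F_b=F_{b'}$ and $b'\in\cS$.
\end{lem}

\begin{proof}
The equality follows from \eqref{perfect} and Lemma \ref{key}. The operator $\partial_{N-i}^{*(h)}\partial_i^{(h)}$ commutes with $\iota$, so $\iota b'=b'$. The remaining condition for $N=2n$ is part of Lemma \ref{key}.
\end{proof}

\subsection{The square root construction}
Let $\bk$ be an algebraically closed field of characteristic two. For $N=2n$ the matrix $J$ defines an alternating form over $\bk$. For $N=2n+1$ the same holds after deleting the middle row and column. Let $K\simeq Sp_{2n}(\bk)$ be the corresponding subgroup of $GL_N(\bk)$. Its elements satisfy $k\,\iota(k)=1$. Its diagonal matrices form a maximal torus $T_0$, and $U_0=U\cap K$ is a maximal unipotent subgroup. We grade $\bk[U]$ by giving the coordinate $g_{ij}$ the degree $(\epsilon_i-\epsilon_j)|_{T_0}$.

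The following construction is a form of the Brauer homomorphism. For $b\in\cS$ the polynomial $F_b(g\,\iota(g'))$ is symmetric in $g$ and $g'$. So its restriction to the diagonal is a square in characteristic two. We define $f_b\in\bk[U]$ by
\[
f_b(g)^2=F_b(g\,\iota(g)).
\]
The function $f_b$ is invariant under right translations by $U_0$. The map $g\mapsto g\,\iota(g)$ commutes with conjugation by $T_0$, so $f_b$ is homogeneous of degree $\wt b$.

\begin{prop}\label{basis}
The functions $f_b$, $b\in\cS$, form a basis of $\bk[U]^{U_0}$. For any $i$ and any $d\ge0$, the invariants killed by all $\partial_i^{(k)}$ with $k>d$ are spanned by the $f_b$ with $\ve_i(b)\le d$.
\end{prop}

\begin{proof}
Let $b\in\cS$ and $h=\ve_i(b)=\ve^*_{N-i}(b)$. We have
\[
f_b(x_i(t)g)^2=F_b\bigl(x_i(t)\,g\,\iota(g)\,x_{N-i}(t)\bigr)=\sum_{p,q\le h}t^{p+q}\bigl(\partial_{N-i}^{*(q)}\partial_i^{(p)}F_b\bigr)(g\,\iota(g)).
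\]
By Lemma \ref{top} the coefficient of $t^{2h}$ is $f_{b'}(g)^2$. Therefore
\begin{equation}\label{perfect0}
\partial_i^{(k)}f_b=0\ \text{ for }k>h,\qquad\partial_i^{(h)}f_b=f_{b'}.
\end{equation}
For fixed $i$ and $h$ the map $b\mapsto b'$ is injective.

We prove linear independence by induction on the number of boxes in $l^1,\dots,l^{N-1}$, which is determined by $\wt b$. The empty pattern gives the constant $1$. Suppose that $\sum c_bf_b=0$ is a nontrivial relation of nonzero degree. Choose $i$ so that $h=\max\{\ve_i(b):c_b\ne0\}$ is positive. Applying $\partial_i^{(h)}$ and using \eqref{perfect0}, we get a nontrivial relation among patterns with fewer boxes. This is a contradiction.

It follows in the same way that any nonzero combination $\sum c_bf_b$ has nonzero image under $\partial_i^{(h)}$, where $h=\max\{\ve_i(b):c_b\ne0\}$. So the second claim follows from the first, and it remains to show that the $f_b$ span.

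The ring $\bk[U]^{U_0}$ consists of regular functions on the smooth irreducible variety $U/U_0$. Filtering it by the order of vanishing at the base point, we bound its graded dimension by that of the polynomial ring on $\operatorname{Lie}U/\operatorname{Lie}U_0$. The weights of this space are $\epsilon_i\pm\epsilon_j$, $i<j\le n$, each once, and for odd $N$ also $\epsilon_i$, $i\le n$, each twice. By Lemma \ref{count} the bound equals the number of functions $f_b$ in each degree.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\nabla(\La)$ be the dual Weyl module of the algebraic group $GL_N(\bk)$. Restriction to the open cell identifies it with the space
\[
\{F\in\bk[U]:\ \partial_i^{(k)}F=0\ \text{ for all $i$ and all }k>d_i\}.
\]
Here $U$ acts by right translations, and a function of degree $\gamma$ has $T_0$-weight $\bar\La-\gamma$. This description is dual to the integral presentation of the highest weight module in \cite[14.4]{Lu}. By Proposition \ref{basis}, the number of patterns in Theorem B is the dimension of the space of $U_0$-invariants of weight $\nu$ in $\nabla(\La)$.

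Restriction from $GL_{2n}$ to $Sp_{2n}$ preserves good filtrations in every characteristic (see \cite{Br,vdK}), and so does restriction to a Levi subgroup \cite[II.4]{J}. Hence $\nabla(\La)$ has a good filtration as a $K$-module. The dimension above is then the number of factors of highest weight $\nu$ in this filtration \cite[II.2.13, II.4.16]{J}. Since dual Weyl modules have Weyl characters, this number is the branching multiplicity in characteristic zero.
\end{proof}

\subsection{Difference inequalities}
The next lemma follows from Speyer's theorem on counting points in $L$-convex sets \cite{Sp}. We include a proof.

\begin{lem}\label{AD}
Consider finitely many integer variables $u_p$, each of prescribed parity, subject to some inequalities $|u_p-u_q|\le c_{pq}$. Call $N$ of the variables boundary variables. Let $E(\xi)$ be the number of solutions with boundary values $\xi\in\bZ^N$, and assume that it is always finite. If $\xi'\equiv\xi\pmod2$ and $|\xi'_i-\xi'_j|\le|\xi_i-\xi_j|$ for all $i,j$, then $E(\xi)\le E(\xi')$.
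\end{lem}

\begin{proof}
Let $\one_A$ be the indicator vector of a set $A$, and let $\one=(1,\dots,1)$. Clearly $E(x)=E(-x)=E(x+2\cdot\one)$. The set of solutions is closed under coordinatewise maximum $\vee$ and minimum $\wedge$. So the Ahlswede--Daykin inequality \cite{AD} gives
\[
E(x)E(y)\le E(x\vee y)E(x\wedge y).
\]
For nested sets $A$ and $B$ we apply it to the vectors $x+2\cdot\one_A+2\cdot\one_B$ and $x+2\cdot\one$. We obtain
\begin{equation}\label{square}
E(x)\,E(x+2\cdot\one_A+2\cdot\one_B)\le E(x+2\cdot\one_A)\,E(x+2\cdot\one_B).
\end{equation}

We may assume $E(\xi)>0$. The integer vectors $v=(\xi+\xi')/2$ and $w=(\xi-\xi')/2$ satisfy $(v_i-v_j)(w_i-w_j)\ge0$. Hence their upper level sets form a single chain. Modulo $\bZ\one$ we write $v=\sum_{p=1}^P\one_{A_p}$ and $w=\sum_{q=1}^Q\one_{B_q}$ with sets from this chain, and put
\[
x^{pq}=-\xi+2\sum_{p'\le p}\one_{A_{p'}}+2\sum_{q'\le q}\one_{B_{q'}}.
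\]
Modulo $2\bZ\one$ the vectors $x^{00}$, $x^{PQ}$, $x^{P0}$, $x^{0Q}$ are $-\xi$, $\xi$, $\xi'$, $-\xi'$.

Each $x=x^{pq}$ satisfies $x\equiv\xi\pmod2$ and $|x_i-x_j|\le|\xi_i-\xi_j|$. So the function $\phi(s)=\min_j(x_j+|s-\xi_j|)$ on $\bZ$ is $1$-Lipschitz, preserves parity, and sends $\xi_j$ to $x_j$. Applying $\phi$ to a solution with boundary values $\xi$ shows that $E(x^{pq})>0$. We can therefore multiply the inequalities \eqref{square} over the $P\times Q$ grid and cancel common factors. The result is $E(\xi)^2\le E(\xi')^2$.
\end{proof}

\begin{thm}
Theorem A(1) holds in types $A_{2n-1}^{(2)}$ and $A_{2n}^{(2)}$.
\end{thm}

\begin{proof}
Put $\xi_j=\La_j+\La_{N+1-j}$, and define $\xi'$ from $\La'$ in the same way. For $\al=\epsilon_i-\epsilon_j$ we have $\bra\La,\al-\tau\al\ket=\xi_i-\xi_j$. Since $\bar\La=\bar\La'$, we have $\xi\equiv\xi'\pmod2$. So by \eqref{order} the vectors $\xi$ and $\xi'$ satisfy the hypotheses of Lemma \ref{AD}.

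Fix partitions $l^1,\dots,l^{N-1}$ occurring in some element of $\cS$. They determine its weight. By Theorem B it suffices to compare, for $\La$ and $\La'$, the numbers of $b\in\cS$ with these $l^i$ which satisfy the bounds on $\ve_i$. We encode $b$ by the variables
\[
u^j_k=\xi_j+m^j_{\ge k}-\hat m^j_{\ge k},\qquad1\le j,k\le N.
\]
The boundary variables are $u^j_N=\xi_j$. Let $\kappa^j_k$ be the length of the interval \eqref{interval}. The patterns in $\cS$ with the given $l^i$ correspond bijectively to the solutions of
\[
u^j_k=u^{N+1-j}_k,\qquad|u^j_k-u^j_{k+1}|\le\kappa^j_k,\qquad u^j_k\equiv\xi_j+\sum_{p\ge k}\kappa^j_p\pmod2 .
\]
The bounds on $\ve_i$ and $\ve_{N-i}$ say that $d_i-a^i_k$ and $d_{N-i}-\hat a^i_k$ are nonnegative for all $k$. Since $d_i-d_{N-i}=\xi_i-\xi_{i+1}$, the difference of these two numbers is $u^i_k-u^{i+1}_k$. So the bounds are equivalent to
\[
|u^i_k-u^{i+1}_k|\le d_i+d_{N-i}-(a^i_k+\hat a^i_k).
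\]
By \eqref{sum} the right hand side depends only on $\bar\La$ and the partitions $l^j$. Thus $\La$ and $\La'$ give the same system, with boundary values $\xi$ and $\xi'$ respectively. Lemma \ref{AD} finishes the proof.
\end{proof}

\begin{rem}\label{LPPrem}
Let $N=2n$ and $\La=(\la_1,\dots,\la_n,-\mu_n,\dots,-\mu_1)$ for partitions $\la$ and $\mu$. The top eigenspace in $V(\La)$ of the center of $\mathfrak{gl}_n\subset\msp_{2n}$ has character $s_\la s_\mu$. So Theorem A shows that $s_{\la'}s_{\mu'}-s_\la s_\mu$ is Schur positive in $n$ variables whenever $\la+\mu=\la'+\mu'$ and each $\la'_i-\la'_j$ lies between $\la_i-\la_j$ and $\mu_i-\mu_j$. This is the main theorem of \cite{Sp}. It corresponds to the patterns with $l^n=\emptyset$; the partitions $l^i$ and $m^j$ play the roles of the two halves of Speyer's skeps.
\end{rem}

\section{The remaining cases}\label{other}

\subsection{Type $D_{n+1}^{(2)}$}
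In the standard coordinates $\La=(\La_1,\dots,\La_{n+1})$, the relation $\La\trianglelefteq\La'$ means that $\La_i=\La'_i$ for $i\le n$ and $|\La'_{n+1}|\le|\La_{n+1}|$. By the classical branching rule, $V(\La)$ is a multiplicity free $\mso_{2n+1}$-module. Its components are labeled by the weights $\nu$ with $\La_i-\nu_i\in\bZ$ and
\[
\La_1\ge\nu_1\ge\La_2\ge\dots\ge\La_n\ge\nu_n\ge|\La_{n+1}|.
\]
Theorem A(1) follows.

\subsection{Type $D_4^{(3)}$}
If $\La\trianglelefteq\La'$, then the two weights agree at the central node, and the triple of outer coordinates of $\La$ majorizes that of $\La'$. So the second triple is obtained from the first by permutations and by moving units from larger entries to smaller ones. The algebra $G_2$ is fixed by all diagram automorphisms of $D_4$. Hence permutations do not change the restriction to $G_2$, and $G_2$ lies in the subalgebra $\mso_7$ fixed by any transposition. Each move is therefore covered by the case $D_4^{(2)}$.

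\subsection{Type $E_6^{(2)}$}
We regard $\fg$ as the subalgebra of $E_7$ with simple roots $\al_1,\dots,\al_6$ in Bourbaki's numbering. Let $W$ and $\rho$ be the Weyl group and the Weyl vector of $E_7$. In the basis $\al_1,\dots,\al_7$ we consider the mutually orthogonal roots
\begin{gather*}
\be_1=(1,1,2,2,1,1,1),\qquad\be_2=(1,1,1,2,2,1,1),\\
\be_3=(0,1,1,2,2,2,1).
\end{gather*}
Their sum is $2\om_7$. Checking on simple roots, we find that for every root $\al$ of $\fg$
\begin{equation}\label{beta}
\al-\tau\al=\sum_j\bra\al,\be_j\ket\be_j.
\end{equation}
The coefficients lie in $\{0,\pm1\}$ and add up to zero. So $\al-\tau\al$ is zero or of the form $\be_i-\be_j$, and all such differences occur. Formula \eqref{beta} also shows that the $\be_j$ vanish on $\fh_0$, and that $\sigma=s_{\be_1}s_{\be_2}s_{\be_3}$ acts on the roots of $\fg$ as $\tau$.

Call an integral weight $x$ of $E_7$ \emph{admissible} if $\bra x,\al_p\ket>0$ for all $p\le6$. For such $x$ let $\La(x)$ be the restriction of $x-\rho$ to $\fh$. Let $M(x)$ be the generalized Verma module of highest weight $x-\rho$ for the parabolic subalgebra with Levi factor $\fg\oplus\mathbb C$, and let $L(x)$ be its simple quotient. We put
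\[
\xi_j(x)=\bra x,\be_j\ket,\qquad\lev(x)=\bra x,\om_7\ket=\tfrac12\textstyle\sum_j\xi_j(x).
\]
The element $\sigma$ preserves admissibility and negates all $\xi_j$. One has $\La(\sigma x)=\tau\La(x)$.

Let $\fu$ be the opposite nilradical. It is abelian of dimension $27$. Choose a nonzero $F_4$-invariant element $\psi\in\fu^*$. Its orbit under the Levi subgroup is open. For a module $M$ with integral weights in the parabolic category $\mathcal O$ we put
\[
\Phi(M)=\mathbb C_\psi\otimes_{{\rm U}(\fu)}M.
\]
This is the isotropy representation of $M$ on the open orbit (cf.\ \cite{V,Y}). An equivariant coherent sheaf is locally free on the open orbit. Hence $\Phi$ is an exact functor to finite-dimensional $F_4$-modules, and $\Phi(M)\ne0$ exactly when $M$ has Gelfand--Kirillov dimension $27$. Clearly $\Phi M(x)\simeq V(\La(x))$ as an $F_4$-module.

Put $\rho_t=\rho-\om_t$ for $1\le t\le7$. We need three known facts.

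\smallskip

(F1) (Translation, see \cite[Chapter 7]{H}.) For a dominant integral weight $x_0$, let $T_{x_0}$ be the translation functor from the block of $\rho$ to the block of $x_0$. It is exact. It sends $M(w\rho)$ to $M(wx_0)$ if $wx_0$ is admissible, and to zero otherwise. It sends each simple module to zero or to a simple module of the same Gelfand--Kirillov dimension, and the nonzero images are pairwise nonisomorphic. If $L$ is an infinite-dimensional simple module in the block of $\rho$, then $T_{\rho_t}L\ne0$ for some $t$.

\smallskip

(F2) If $x,z\in W\rho_t$ are admissible, $[M(x):L(z)]\ne0$ and $\xi_j(x)<0$, then $\xi_j(z)<0$. Indeed, by the BGG theorem \cite[Chapter 5]{H} the shortest element taking $\rho_t$ to $x$ lies below the shortest element taking $\rho_t$ to $z$ in the Bruhat order. Both lie in the minuscule quotient $W(E_6)\backslash W$, where the Bruhat order is the inclusion of inversion sets \cite{P}.

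\smallskip

(F3) (Enright--Shelton \cite{ES1,ES2}, see also \cite[Section 7]{BH}.) For each $t$ the block of $\rho_t$ is equivalent, as a highest weight category, to the regular block for the Hermitian pair $(D_6,D_5)$. Thus $W\rho_t$ contains twelve admissible weights
\[
y_5,\dots,y_1,\ y_0',\ y_0'',\ y_{-1},\dots,y_{-5}.
\]
Writing $y_0$ for either of $y_0',y_0''$, the module $L(y_{k-1})$ is a composition factor of $M(y_k)$ for all $k>-5$, and
\begin{align}
\label{My0}[M(y_0)]&=[L(y_0)]+[L(y_{-1})],\\
\label{My1}[M(y_1)]&=[L(y_1)]+[L(y'_0)]+[L(y''_0)]+[M(y_{-1})].
\end{align}

\smallskip

Fix $i\in\{1,2,3\}$. We say that an admissible weight $x$ is \emph{separated} if $\xi_i(x)\ge0$ and $\xi_j(x)\le0$ for both $j\ne i$.

\begin{lem}\label{simple}
If $x$ is separated, then $s_{\be_i}x$ is admissible. If $w\rho$ is separated, then $w^{-1}\be_i$ is a simple root.
\end{lem}

\begin{proof}
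Let $\al$ be a positive root of $\fg$ with $\bra\al,\be_i\ket=1$. By \eqref{beta} we have $\al-\be_i=\tau\al-\be_j$ for some $j\ne i$. So $\bra x,\al-\be_i\ket>0$ for every separated $x$. For the other positive roots $\al$ of $\fg$ we have $\bra s_{\be_i}x,\al\ket\ge\bra x,\al\ket$. This proves the first claim.

If the positive root $w^{-1}\be_i$ is not simple, then $\be_i$ is a sum of two roots which are positive on $w\rho$. Comparing the coefficients of $\al_7$, we see that one of them is a root $\al$ of $\fg$. It is positive because $w\rho$ is admissible, and $\bra\al,\be_i\ket=1$. But then the other root $\be_i-\al$ is negative on $w\rho$, a contradiction.
\end{proof}

\begin{lem}\label{wall}
Let $x\in W\rho_t$ be separated, with $\xi_i(x)=1$. Then $[M(x)]=[L(x)]+[L(s_{\be_i}x)]$ and $\Phi L(x)=0$.
\end{lem}

\begin{proof}
If $L(z)$ is a composition factor of $M(y)$ and $z\ne y$, then $\lev(z)\le\lev(y)-1$. So $\lev(y_k)$ strictly increases with $k$. The element $\sigma$ permutes the twelve weights and negates the level. Hence $\sigma y_k=y_{-k}$ for $k\ne0$, and $\sigma$ preserves the pair $\{y_0',y_0''\}$. In particular, $\Phi M(y_1)$ and $\Phi M(y_{-1})$ have the same dimension. By \eqref{My1} we get $\Phi L(y'_0)=\Phi L(y''_0)=0$.

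Let $k>0$. If $\xi_j(y_k)<0$, then repeated use of (F2) gives $\xi_j(y_{-k})<0$, which contradicts $\sigma y_k=y_{-k}$. So all $\xi_j(y_k)$ are nonnegative and all $\xi_j(y_{-k})$ are nonpositive. The weight $x$ is orthogonal to only one positive root, so $\xi_j(x)<0$ for some $j\ne i$. Since $\xi_i(x)>0$, we conclude that $x\in\{y'_0,y''_0\}$. The other element of this pair is $\sigma x$.

The admissible weight $z=s_{\be_i}x$ has level $\lev(x)-1$. It differs from $\sigma x$, because $\xi_j(z)=\xi_j(x)<0$. Hence $z=y_{-1}$, and \eqref{My0} gives the claim.
\end{proof}

The next proposition is an analogue of the cell transfer inequality of \cite{LPP}.

\begin{prop}\label{transfer}
If $x$ is separated, then $V(\La(x))$ embeds in $V(\La(s_{\be_i}x))$ as an $F_4$-module.
\end{prop}

\begin{proof}
We may assume $\xi_i(x)>0$. Choose a regular point very close to $x$ at which both $\xi_j$, $j\ne i$, are negative. Let $w\rho$ lie in its Weyl chamber. Then $w\rho$ is separated and $x=wx_0$ with $x_0$ dominant. Put $w'=s_{\be_i}w$. We claim that
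\begin{equation}\label{mult}
[M(w\rho):L]\le[M(w'\rho):L]
\end{equation}
for every simple module $L$ in the block of $\rho$ with $\Phi L\ne0$.

By (F1) there is $t$ such that $L_t=T_{\rho_t}L$ is simple and $\Phi L_t\ne0$. The two sides of \eqref{mult} are the multiplicities of $L_t$ in $T_{\rho_t}M(w\rho)$ and $T_{\rho_t}M(w'\rho)$. If $w\rho_t$ is not admissible, the left side is zero. Otherwise $w\rho_t$ is separated, and $\xi_i(w\rho_t)\in\{0,1\}$ by Lemma \ref{simple}. If this value is $0$, then $w\rho_t=w'\rho_t$ and the two sides agree. If it is $1$, then by Lemma \ref{wall} the left side is zero unless $L_t=L(w'\rho_t)$, in which case both sides equal one. This proves \eqref{mult}.

Applying $\Phi T_{x_0}$, we obtain
\[
[\Phi M(s_{\be_i}x)]-[\Phi M(x)]=\sum_L\bigl([M(w'\rho):L]-[M(w\rho):L]\bigr)\,[\Phi T_{x_0}L].
\]
The terms with $\Phi L=0$ vanish by (F1). The other terms have nonnegative coefficients by \eqref{mult}.
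\end{proof}

\begin{thm}
Theorem A(1) holds in type $E_6^{(2)}$.
\end{thm}

\begin{proof}
Write $\La=\La(x)$. The weight $x$ is unique modulo $\bZ\om_7$, so $\La$ defines a triple $\xi=(\xi_j(x))$ modulo $\bZ(1,1,1)$. By \eqref{beta}, the weight $\La$ is determined by $\bar\La$ and $\xi$. The following moves preserve $\bar\La$ and do not decrease any $F_4$-multiplicity.
\begin{itemize}
\item Replace $\xi$ by $-\xi$. This replaces $\La$ by $\tau\La$.
\item Replace $\xi_i$ by $2c-\xi_i$, where $c$ is an integer with $\xi_i\ge c\ge\xi_j$ for both $j\ne i$. This is Proposition \ref{transfer} for the weight $x-c\om_7$.
\item Make the same replacement when $\xi_i\le c\le\xi_j$ for both $j\ne i$. This is a composition of the first two kinds of moves.
\end{itemize}
Relabel the entries so that $u=\xi_1-\xi_2$ and $v=\xi_2-\xi_3$ are nonnegative. The parity of $\bra\La,\al-\tau\al\ket$ depends only on $\bar\La$. So by \eqref{order} the corresponding differences for $\La'$ are $u-2p$ and $v-2q$, with integers $0\le p\le u$ and $0\le q\le v$. Replacing $\La'$ by $\tau\La'$ if necessary, we may assume $2p\le u$. We first lower $\xi_1$ by $2p$, using $c=\xi_1-p$. The entries remain weakly decreasing. We then raise $\xi_3$ by $2q$, using $c=\xi_3+q$. The resulting weight is $\La'$.
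\end{proof}

\subsection{Maximal weights}
It remains to prove Theorem A(2). Let $r=2$. There is an integral weight $\La^{\max}$ with restriction $\bar\La$ such that $|\bra\La^{\max},\al-\tau\al\ket|\le1$ for all roots $\al$. In type $A$ we subtract $\sum_j\lfloor\xi_j/2\rfloor\epsilon_j$ from $\La$. In type $E_6$ we subtract the restriction to $\fh$ of $\sum_j\lfloor\xi_j/2\rfloor\be_j$. In type $D$ we change $\La_{n+1}$ by an integer so that it becomes $0$ or $1/2$.

Since the parity of $\bra\La,\al-\tau\al\ket$ depends only on $\bar\La$, the inequalities \eqref{order} hold for $\La'=\La^{\max}$ and every $\La$ with the given restriction. They also show that $\La^{\max}$ is dominant. So (2) follows from (1).

For $r=3$ we take the weight with restriction $\bar\La$ whose outer coordinates differ from each other by at most one. This triple is majorized by every integer triple with the same sum, and the argument given for $D_4^{(3)}$ applies.

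\end{document}
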